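\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\Rm{\mathbb R}
\def\Zm{\mathbb Z}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[Biomixing by chemotaxis in any dimension]{Biomixing by chemotaxis in any dimension:
sharp bounds on the unreacted mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiselev and Ryzhik introduced a model of broadcast spawning that combines diffusion, advection,
chemotaxis and an absorbing reaction. They proved that in the plane the unreacted mass tends to
zero as the chemotactic coupling $\chi$ grows, and left open whether this can happen in higher
dimensions. We prove that it happens in every dimension $d\ge2$ and for all bounded integrable
initial data. The reaction takes a time of order $1/\chi$, and only a flow with speed at least of
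order $\chi$ can prevent it. Both scales are optimal. For data with a finite first moment, we
bound the unreacted mass in terms of the coupling, the time, the flow speed and the tail of the
data, independently of the reaction strength, and show that the bound is sharp up to a constant.
For compactly supported data it is of order $1/\chi$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which chemotactic attraction can drive a biological reaction to
completion. The guiding example is broadcast spawning. Corals and other marine invertebrates shed
their gametes into open water, and the eggs emit a chemical that attracts sperm. The observed
fertilization rates are much higher than eddy diffusivity models predict. To test whether
chemotaxis can explain the difference, Kiselev and Ryzhik \cite{KR1} proposed the equation
\begin{equation}\label{chemo}
\partial_t\rho+u\cdot\nabla\rho=\Delta\rho+\chi\nabla\cdot(\rho\nabla\Delta^{-1}\rho)-\epsilon\rho^q,
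\qquad \rho(x,0)=\rho_0(x),\quad x\in\Rm^d.
\end{equation}
Here $\rho$ is the gamete density, $u$ is a prescribed incompressible flow, and $\chi,\epsilon>0$
are the strengths of the chemotaxis and of the reaction. The quantity of interest is the unreacted
mass, which decreases in time, and its limit:
\[
m(t)=\int_{\Rm^d}\rho(x,t)\,dx,\qquad m_\infty=\lim_{t\to\infty}m(t).
\]

The main theorem of \cite{KR1} says that if $d=2$, $q>2$ is an integer and $\rho_0$ is a Schwartz
function, then $m_\infty>0$ but $m_\infty\to0$ as $\chi\to\infty$. The proof gives
$m_\infty\le C\chi^{-1}$ if $u=0$, and $m_\infty\le C\chi^{-2/3}$ for a bounded flow, with the
latter constant depending on the flow speed and the second moment of $\rho_0$. The case $d>2$ is
left open in \cite[Remark 4 after Theorem 1.2]{KR1}, with the suggestion that there may be a real
obstruction in three dimensions.

The planar result has since been extended to the quadratic reaction \cite{KR2} and to fractional
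diffusion \cite{DK}. Reaction enhancement in bounded domains is studied in \cite{ES}. Lower bounds
on the mass are known for related models, with a parabolic equation for the chemical \cite{AKKL}
or with two densities \cite{CKL}, and reaction times for two densities are estimated in
\cite{KNRY,AKY}. As far as we know, the question about \eqref{chemo} in dimensions $d\ge3$ has
remained open.

Throughout, $d\ge2$, $q>2$ is real, and $\rho_0\in L^1\cap L^\infty$ is nonnegative and not
identically zero. As in \cite{KR1}, a \emph{flow} is a smooth divergence free field that is bounded
with all its derivatives on every strip $\Rm^d\times[0,T]$. The solution is then global (see
Appendix I). Constants $c,C>0$ depend only on $d$ unless indicated otherwise. We prove the
following.

\begin{theorem}\label{main}
For every $\chi$ and every flow we have $m_\infty>0$. On the other hand, for every $\eta>0$ there
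are $\tau=\tau(\eta,\rho_0)$ and $\chi_0=\chi_0(\eta,\rho_0,\epsilon,q)$ such that
\[
m(\tau/\chi)\le\eta
\]
whenever $|u|\le U$ on $\Rm^d\times[0,\tau/\chi]$ and $\chi\ge\chi_0(1+U)$. In particular,
$m_\infty\to0$ as $\chi\to\infty$ with $\rho_0,u,\epsilon$ and $q$ fixed.
\end{theorem}

If $\rho_0$ has a finite first moment, the estimate becomes explicit. We measure the tail of the
data by
\[
\Theta(R)=\frac1R\int_{\Rm^d}(|x|-R)_+\,\rho_0(x)\,dx .
\]

\begin{theorem}\label{rate}
Let $0<t\le\infty$, and suppose that $|u|\le U$ up to time $t$. Then for every $R>0$,
\begin{equation}\label{bound}
m(t)\le 20\,\Theta(R)+\frac{CR^d}{\chi}\Big(\frac1t+\frac UR+\frac1{R^2}\Big).
\end{equation}
The constant $C$ depends only on $d$.
\end{theorem}

\noindent{\it Remarks.} 1. Take $t=1$. For every fixed flow, in every dimension, we get
$m_\infty=O(\chi^{-1})$ if $\rho_0$ has compact support, and $m_\infty=O(\chi^{-1+s})$ for all $s>0$
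if $\rho_0$ is a Schwartz function.\\
2. If $k\ge1$ and $\int|x|^k\rho_0\le b$, then $\Theta(R)\le bR^{-k}$. Optimizing in $R$ gives
\begin{equation}\label{moment}
m(t)\le Cb\Big[(b\chi t)^{-\frac k{k+d}}+\Big(\frac U{b\chi}\Big)^{\frac k{k+d-1}}
+(b\chi)^{-\frac k{k+d-2}}\Big].
\end{equation}
Up to constants, the estimates of \cite[Theorem 4.2]{KR1} are the case $d=k=2$.\\
3. By Theorem~\ref{rate}, the threshold $\chi_0$ in Theorem~\ref{main} can be taken independent of
$\epsilon$ and $q$ when the first moment is finite. Our proof gives this for all data if $d=2$. We
do not prove such uniformity when $d\ge3$ and the first moment is infinite.

\medskip
In the opposite direction, we have

\begin{theorem}\label{sharp}
a. For every $\rho_0$ and $\chi$ there is a flow with
$|u|\le C\chi\|\rho_0\|_{1}^{1/d}\|\rho_0\|_{\infty}^{1-1/d}$ such that
\begin{equation}\label{survive}
m_\infty\ge m(0)\exp\big(-C(q)\,\epsilon\|\rho_0\|_\infty^{q-2}/\chi\big).
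\end{equation}
For every flow, the same lower bound holds for $m(t)$ if $t\le(2\chi\|\rho_0\|_\infty)^{-1}$.

b. Let $R>0$, $U\ge0$ and $0<t\le\infty$. Set $A_*=t^{-1}+UR^{-1}+R^{-2}$, and suppose that
$\chi^{q-1}\ge\epsilon A_*^{q-2}$. Then there are $\rho_0\in C_c^\infty(B_R)$ and a flow with
$|u|\le U$ such that
\[
c(d,q)\,R^dA_*/\chi\le m(t)\le m(0)\le R^dA_*/\chi .
\]

c. Let $d\ge3$ and $u=0$, and fix $\epsilon$ and $q$. If $\rho_0\asymp(1+|x|)^{-d-k}$ with $k>1$,
then $m_\infty\asymp\chi^{-k/(k+d-2)}$ as $\chi\to\infty$. Moreover, for every positive function
$\omega(\chi)=\chi^{o(1)}$ there is a Schwartz function $\rho_0$ such that
$\limsup_{\chi\to\infty}\chi m_\infty/\omega(\chi)=\infty$.
\end{theorem}

\noindent{\it Remarks.} 1. Part a shows that the time scale $1/\chi$ and the speed scale $\chi$ in
Theorem~\ref{main} are optimal for every $\rho_0$.\\
2. Part b shows that \eqref{bound} is sharp for every prescribed tail. Fix $U$, $t$ and a continuous
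function $\bar\Theta\ge0$, not identically zero, such that $R\bar\Theta(R)$ is nonincreasing (as
$R\Theta(R)$ always is). Choose $R$ so that $\bar\Theta(R)=R^dA_*/\chi$. For large $\chi$, part b
gives data with $\Theta\le\bar\Theta$ for which $m(t)$ is comparable to
$\bar\Theta(R)+R^dA_*/\chi$. If $\bar\Theta(R)=bR^{-k}$, these data have $k$th moment at most $b$.
So \eqref{moment} is sharp, and the exponent $2/3$ of \cite{KR1} is the best one that follows from
bounds on the second moment and the flow speed.\\
3. The examples in parts a and b depend on $\chi$, while those in part c do not. Part c shows that
for $d\ge3$ the rate $\chi^{-1+o(1)}$ cannot be improved for fixed Schwartz data, even without a
flow. We do not determine the exact order of $m_\infty$ for each individual $\rho_0$.

\medskip
Thus, within this model, efficient fertilization does not require the gametes to be confined to a
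surface.

The proof of Theorem~\ref{rate} uses convex test functions, as do the virial arguments for blow up
\cite{Biler,CCE} and the proof in \cite{KR1}. The additional ingredient is a moving barrier, which
makes the estimate independent of the initial mass inside $B_R$. Convex weights cannot handle data
without a first moment. For such data in $d\ge3$ we follow instead the scattering length
\cite{KL} of the density. We show that chemotaxis always decreases it, using an integrated form of
the monotonicity formula of Weiss \cite{Weiss}. That flows can suppress chemotactic aggregation was
discovered by Kiselev and Xu \cite{KX}; see also \cite{BH,IXZ}, and \cite{HTZ} for unbounded flows
in the whole space. For Theorem~\ref{sharp} we need bounded flows on $\Rm^d$ whose speed matches
\eqref{bound}, and we construct them directly.

\section{The weakly chemotactic case}\label{weak}

In this section we collect some basic estimates and prove that $m_\infty>0$. Let $\sigma$ be the
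area of the unit sphere and $K(x)=x/(\sigma|x|^d)$, so that $\nabla\Delta^{-1}\rho=K*\rho$. Set
\[
n=\chi\rho,\qquad M(t)=\chi m(t),\qquad \delta=\epsilon\chi^{1-q}.
\]
Then \eqref{chemo} becomes
\begin{equation}\label{neq}
\partial_tn+v\cdot\nabla n=\Delta n+n^2-\delta n^q,\qquad v=u-K*n,\qquad\nabla\cdot v=-n .
\end{equation}
Splitting the kernel at the radius $(\|n\|_1/\|n\|_\infty)^{1/d}$ gives
\begin{equation}\label{drift}
\big\||K|*n\big\|_\infty\le C\|n\|_1^{1/d}\|n\|_\infty^{1-1/d}.
\end{equation}
We will use the weak form of the equation,
\begin{equation}\label{wf}
\frac d{dt}\int\varphi n=\int(\partial_t\varphi+\Delta\varphi+v\cdot\nabla\varphi)\,n-\delta\int\varphi n^q .
\end{equation}
Since $K$ is odd, the chemotactic part of the right side equals
\begin{equation}\label{sym}
-\frac12\iint(\nabla\varphi(x)-\nabla\varphi(y))\cdot K(x-y)\,n(x)n(y)\,dx\,dy,
\end{equation}
and the integrand here is nonnegative if $\varphi$ is convex. We also fix a cutoff
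$\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi=1$ on $B_{1/2}$.

By a \emph{subsolution} we mean a bounded function $f\ge0$ in $C_tL^1_x\cap L^2_tH^1_x$ that
satisfies $\partial_tf+v\cdot\nabla f\le\Delta f$ weakly. If $f$ is a subsolution, so is $(f-k)_+$
for any constant $k\ge0$.

\begin{lemma}\label{nash}
If $f$ is a subsolution and $s<t$, then
\[
\|f(t)\|_2^2+2\int_s^t\|\nabla f\|_2^2\le\|f(s)\|_2^2,\qquad
\|f(t)\|_\infty\le C(t-s)^{-\frac d{2p}}\|f(s)\|_p\quad(p=1,2).
\]
\end{lemma}
\begin{proof}
Since $\nabla\cdot v\le0$, the $L^1$ norm of $f$ does not increase, and for $r\ge2$
\[
\frac d{dt}\int f^r+\frac{4(r-1)}r\int|\nabla f^{r/2}|^2\le\int(\nabla\cdot v)f^r\le0 .
\]
The case $r=2$ is the first claim. These are the same inequalities as for the heat equation, and
the second claim follows from them by the usual iteration of the Nash inequality over
$r=2,4,8,\dots$ \cite{Nash,FS}.
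\end{proof}

\begin{lemma}\label{small}
Suppose that $n(\cdot,0)\le A$, and consider the bound
\begin{equation}\label{decay}
\|n(s)\|_\infty\le\min(2A,1/s).
\end{equation}
The following statements hold for every flow.

a. The bound \eqref{decay} holds for $s\le1/(2A)$.

b. If $M(0)A^{d/2-1}\le c_1$, where $c_1=c_1(d)>0$, it holds for all $s$.

c. If it holds for all $s\le t$, then $M(t)\ge M(0)\exp(-C(q)\delta A^{q-2})$.
\end{lemma}
\begin{proof}
Part a follows by comparison with $A/(1-As)$. For part b, let $T\ge1/(2A)$ be the supremum of the
times up to which \eqref{decay} holds, and suppose that $T<\infty$. Then $n(x,s)/s$ is a subsolution
on $[T/2,T]$. By Lemma~\ref{nash},
\[
T\|n(T)\|_\infty\le CM(0)T^{1-d/2}\le Cc_1\le1/4
\]
if $c_1$ is small. Part a, applied from time $T$, gives $n\le1/(2T)$ on $[T,2T]$, contrary to the
choice of $T$. Part c follows from $M'\ge-\delta\|n\|_\infty^{q-1}M$ and
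\[
\int_0^\infty\min(2A,1/s)^{q-1}ds=\frac{q-1}{q-2}(2A)^{q-2}.\qedhere
\]
\end{proof}

By the maximum principle, $n\le N=\max(\|n(0)\|_\infty,\delta^{-1/(q-2)})$ at all times. Apply
Lemma~\ref{small} with $A=N$, starting from the first time, if there is one, at which
$M\le c_1N^{1-d/2}$. We obtain
\[
\chi m_\infty\ge\min\big(M(0),c_1N^{1-d/2}\big)\exp(-C(q)\delta N^{q-2})>0 .
\]
This is the first claim of Theorem~\ref{main}. For $d=2$, compare \cite[Theorem 4.3]{KR1}.

\section{Reaction enhancement by chemotaxis: the sharp rate}

\begin{proof}[Proof of Theorem~\ref{rate}]
We may assume that $\Theta(R)<\infty$. Since $m$ decreases, we may replace $t$ by
$\min(t,R^2/16,R/U)$. The rescaling $n\mapsto R^2n(Rx,R^2t)$, $u\mapsto Ru(Rx,R^2t)$ preserves
\eqref{neq}, except for the value of $\delta$, which will play no role. So it is enough to show
that if $R=1$, $t\le1/16$ and $Ut\le1$, then
\begin{equation}\label{goal}
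M(t)\le20\,\theta_0+C/t,\qquad\text{where }\ \theta_0=\int(|x|-1)_+\,n(x,0)\,dx .
\end{equation}

Let $s_*\in(0,t]$ be a point where $sM(s)$ attains its maximum over $[0,t]$, and set $\mu=M(s_*)$.
Thus
\begin{equation}\label{max}
M(s)\le\mu s_*/s\qquad\text{for }0<s\le t .
\end{equation}
If $\mu\le20\,\theta_0$, this gives \eqref{goal}. Assume that $\mu>20\,\theta_0$. We will prove that
$\mu s_*\le C$, which again gives \eqref{goal}.

We first show that little mass escapes before the time $s_*$. Let $\Psi(y)=y-\arctan y$ for $y\ge0$
and $\Psi(y)=0$ for $y<0$. This function is $C^2$, convex and nondecreasing, and
\[
y-\pi/2\le\Psi(y)\le y_+,\qquad\Psi(1)>1/5,\qquad\Psi''\le2\sqrt{\Psi'} .
\]
Define
\[
\varphi(x,s)=\Psi(|x|-r(s)),\qquad r(s)=1+(U+d-1)s+2\sqrt s\le d+3 .
\]
Then $\varphi$ is convex in $x$ and vanishes for $|x|\le1$. Hence
\[
\partial_s\varphi+\Delta\varphi+u\cdot\nabla\varphi
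\le\Psi''+(d-1+U-r')\Psi'\le2\sqrt{\Psi'}-\frac{\Psi'}{\sqrt s}\le\sqrt s .
\]
Chemotaxis and reaction both give nonpositive contributions to \eqref{wf}. By \eqref{max}, for
$s\le s_*$ we therefore have
\begin{equation}\label{barrier}
\int\varphi(x,s)n(x,s)\,dx\le\theta_0+\int_0^{s_*}\sqrt{s'}\,\frac{\mu s_*}{s'}\,ds'
=\theta_0+2\mu s_*^{3/2}\le\frac\mu{20}+\frac\mu{32}<\frac\mu{10}.
\end{equation}
Set $L=d+4$. Since $\varphi>1/5$ outside $B_L$, the mass outside $B_L$ is at most $\mu/2$. For
$s\in[s_*/2,s_*]$ we have $\mu\le M(s)\le2\mu$, so the mass inside $B_L$ is at least $\mu/2$.

Now use \eqref{wf} on $[s_*/2,s_*]$ with the test function $\langle x\rangle=(1+|x|^2)^{1/2}$.
Since $\langle x\rangle\le C+\varphi$, \eqref{barrier} gives
$\int\langle x\rangle n(x,s_*/2)\,dx\le C\mu$. The Hessian of $\langle x\rangle$ is at least
$\langle x\rangle^{-3}$ times the identity. So the kernel in \eqref{sym} is nonnegative, and on
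$B_L\times B_L$ it is at least $c|x-y|^{2-d}\ge c(2L)^{2-d}$. Also
$\Delta\langle x\rangle+u\cdot\nabla\langle x\rangle\le d+U$. It follows that
\[
0\le\int\langle x\rangle n(x,s_*)\,dx\le C\mu+(d+U)s_*\mu-cs_*\mu^2 .
\]
As $(d+U)s_*\le d+1$, we conclude that $\mu s_*\le C$.
\end{proof}

\section{Reaction enhancement by chemotaxis: general data}

Here we finish the proof of Theorem~\ref{main}. In the plane, the kernel in \eqref{sym} is bounded
whenever $\varphi$ has bounded second derivatives, so the virial argument can be localized, as in
\cite{Nagai}.

\begin{proof}[Proof of Theorem~\ref{main} for $d=2$]
Fix a smooth function $\varphi_0$ that equals $|x|^2$ in $B_1$, is at least $1$ outside $B_1$, and
is constant outside $B_2$. Let $Z(t)=\int\varphi_0(x/L)\rho(x,t)\,dx$. The mass of $\rho$ outside
$B_L$ is at most $Z$. The kernel in \eqref{sym} equals $1/(\pi L^2)$ on $B_L\times B_L$ and is
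bounded by $C/L^2$ in absolute value everywhere. Thus
\[
Z'\le\frac m{L^2}\Big[C_1(1+UL)-\frac\chi{2\pi}(m-C_1Z)\Big].
\]
By dominated convergence we can fix $L$ so that $C_1Z(0)\le\eta/4$. Suppose that
$\chi\eta\ge8\pi C_1(1+UL)$ and $m(t)>\eta$. On $[0,t]$ we then have
$Z'\le-\chi\eta^2/(8\pi L^2)$ as long as $C_1Z\le\eta/2$, and hence throughout. Since $Z\ge0$, it
follows that $\chi t\le8\pi L^2Z(0)/\eta^2$. Any larger number can be taken as $\tau$.
\end{proof}

For $d\ge3$ the kernel in \eqref{sym} is unbounded, and we use a test function adapted to the
solution. For $0\le V\in L^1\cap L^\infty$, the scattering length of $V$ is, up to normalization,
\[
\Gamma[V]=\min\Big\{\int(|\nabla h|^2+Vh^2)\,dx:\ 1-h\in\dot H^1(\Rm^d)\Big\}.
\]
The functional is strictly convex and coercive, so the minimizer $h$ exists and is unique.
Truncation shows that $0\le h\le1$. The Euler--Lagrange equation gives
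\begin{equation}\label{EL}
\Delta h=Vh,\qquad 1-h=\frac{|x|^{2-d}}{(d-2)\sigma}*(Vh),\qquad\nabla h=K*(Vh),\qquad\Gamma[V]=\int Vh,
\end{equation}
the last identity by testing against $1-h$. In particular, $\nabla h$ is bounded and continuous,
and $\|D^2h\|_2=\|Vh\|_2$. Comparing minimizers, we also get
$|\Gamma[V]-\Gamma[\tilde V]|\le\|V-\tilde V\|_1$. Define
\[
D_y(x)=(x-y)\cdot\nabla h(x)-h(x)+h(y),\qquad
S(y)=\frac d\sigma\int\frac{D_y(x)^2}{|x-y|^{d+2}}\,dx .
\]
In Appendix II we verify the identity
\begin{equation}\label{weiss}
\frac1\sigma\int\frac{\Delta h(x)\,D_y(x)}{|x-y|^d}\,dx=S(y).
\end{equation}

\begin{lemma}\label{positive}
Let $V\not\equiv0$. Then
\begin{equation}\label{pos}
\int Vh\,\nabla h\cdot(K*V)\ \ge\ \int VS\ \ge\ \int Vh|\nabla h|^2 .
\end{equation}
Moreover, $S(y)\ge c\,\Gamma[V]^{-2/(d-2)}$ at every point where $h(y)\le1/2$.
\end{lemma}
\begin{proof}
Multiply \eqref{weiss} by $g(y)$, where $g\in L^1\cap L^\infty$, and integrate:
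\[
\int Vh\,\nabla h\cdot(K*g)=\int gS+\frac1\sigma\iint V(x)h(x)g(y)\frac{h(x)-h(y)}{|x-y|^d}\,dx\,dy .
\]
The integrals converge absolutely by \eqref{drift}, since $h$ is Lipschitz. For $g=V$,
symmetrization turns the last term into
\[
\frac1{2\sigma}\iint V(x)V(y)\frac{(h(x)-h(y))^2}{|x-y|^d}\,dx\,dy\ge0 .
\]
For $g=Vh$ the last term vanishes by antisymmetry, so $\int Vh|\nabla h|^2=\int VhS\le\int VS$.
This proves \eqref{pos}.

Now let $h(y)\le1/2$. Let $H(r)$ be the mean of $h$ over the sphere $|x-y|=r$, and set
$F(r)=(H(r)-h(y))/r$. The mean of $D_y$ over that sphere is $r^2F'(r)$, so
$S(y)\ge d\int_0^\infty rF'(r)^2dr$. By \eqref{EL} and Newton's theorem,
\[
1-H(r)\le\frac{\Gamma[V]\,r^{2-d}}{(d-2)\sigma}.
\]
Let $r_0=C\Gamma[V]^{1/(d-2)}$ be the radius at which the right side equals $1/4$. Then
$F(r_0)\ge1/(4r_0)$, while $F(8r_0)\le1/(8r_0)$. The Cauchy--Schwarz inequality on $[r_0,8r_0]$
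gives $S(y)\ge d/(64r_0^2\log8)$.
\end{proof}

\begin{lemma}\label{evol}
Let $\lambda>0$ and $\Gamma(t)=\Gamma[\lambda\rho(\cdot,t)]$. If $|u|\le U$ up to time $t$, then
\[
\Gamma(t)+c\chi\int_0^t\Gamma(s)^{-\frac2{d-2}}\Big(m(s)-\frac{2\Gamma(s)}\lambda\Big)_+ds\le\Gamma(0)+E(t),
\]
where
\[
E(t)=\lambda^2m(0)\Big(C\epsilon^{-\frac1{q-1}}t^{\frac{q-2}{q-1}}+\frac{U^2t}\chi\Big).
\]
\end{lemma}
\begin{proof}
The function $\Gamma(s)$ is continuous and positive. Fix $s<t$, and let $h$ be the minimizer for
$V=\lambda\rho(\cdot,s)$. For $s'>s$, minimality gives
$\Gamma(s')-\Gamma(s)\le\lambda\int(\rho(s')-\rho(s))h^2$. We apply \eqref{wf} with
$\varphi=h^2$ and drop the reaction term. The upper right derivative of $\Gamma$ at $s$ satisfies
\[
D^+\Gamma\le2\int(V|\nabla h|^2+V^2h^2)+2U\int Vh|\nabla h|-\frac{2\chi}\lambda\int Vh\,\nabla h\cdot(K*V).
\]
By the Gagliardo--Nirenberg inequality,
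$\|\nabla h\|_4^2\le C\|1-h\|_\infty\|D^2h\|_2\le C\|V\|_2$. So the first term is at most
$C\|V\|_2^2$. The second is at most
\[
\frac\chi\lambda\int Vh|\nabla h|^2+\frac{\lambda U^2}\chi\int V .
\]
Using \eqref{pos}, we arrive at
\[
D^+\Gamma\le C\lambda^2\|\rho\|_2^2+\frac{\lambda^2U^2m(0)}\chi-\chi\int\rho S .
\]
The mass of $\rho$ in the set $\{h>1/2\}$ is at most $2\int\rho h=2\Gamma/\lambda$. Hence, by
Lemma~\ref{positive},
\[
\int\rho S\ge c\,\Gamma^{-\frac2{d-2}}(m-2\Gamma/\lambda)_+ .
\]
The resulting bound on $D^+\Gamma$ is continuous in time and can be integrated. Finally,
$\epsilon\int_0^t\!\int\rho^q\le m(0)$ and $\int_0^t\!\int\rho\le tm(0)$, so H\"older's inequality
yields
\[
\int_0^t\|\rho\|_2^2\,ds\le m(0)\,\epsilon^{-\frac1{q-1}}t^{\frac{q-2}{q-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $d\ge3$]
Choose $R$ so that $\int_{|x|>R}\rho_0\le\eta/12$. Set $\Gamma_*=(d-2)\sigma R^{d-2}$ and
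$\lambda=12\Gamma_*/\eta$. The trial function $(1-(R/|x|)^{d-2})_+$ shows that
$\Gamma(0)\le2\Gamma_*$. Let $\tau=C_0R^d/\eta$, with $C_0=C_0(d)$ to be fixed, and $t=\tau/\chi$.
If $\chi\ge\chi_0(1+U)$ and $\chi_0$ is large, then both $t$ and $U^2t/\chi=\tau U^2/\chi^2$ are
small, so that $E(t)\le\Gamma_*$. By Lemma~\ref{evol}, $\Gamma\le3\Gamma_*=\lambda\eta/4$ on
$[0,t]$.

Suppose that $m(t)>\eta$. Then $m-2\Gamma/\lambda\ge\eta/2$ on $[0,t]$, and Lemma~\ref{evol} gives
$c\tau\eta\le\Gamma_*^{d/(d-2)}=CR^d$. This is a contradiction if $C_0$ is large.
\end{proof}

\section{Limits to enhancement: stirring}

In this section we prove parts a and b of Theorem~\ref{sharp}. We construct a flow that dilutes
the density before it can aggregate. The flow holds one lattice of small balls at rest and carries
a second lattice past it, cancelling most of the chemotactic drift inside each ball. Parcels of
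fluid from distant places are thus brought close enough for diffusion to mix them.

\begin{lemma}\label{step}
There is $\theta=\theta(d)\in(0,1)$ with the following property. Suppose that $AT\le1$, that
$n\le2A$ on $[0,T]$ for every choice of the flow, and that $W\ge M(0)^{1/d}A^{1-1/d}$. Let
$0\le g\in L^1\cap L^\infty$. Then there is a flow on $[0,T]$, vanishing near $t=0$ and $t=T$ and
with $|u|\le CW$, such that every subsolution $f$ with $f(0)=g$ satisfies
\[
\|f(T)\|_2^2\le(1-\theta)\|g\|_2^2+C(WT)^{-d}\|g\|_1^2 .
\]
\end{lemma}
\begin{proof}
Set $w=\sqrt T$ and
\[
\bar g(x)=w^{-d}\int_{B(x,5\sqrt d\,w)}g,\qquad J(y)=\int\bar g(x)\bar g(x-y)\,dx .
\]
Since $\int J=C\|g\|_1^2$, averaging over $\xi\in B_W$ shows that for some such $\xi$
\begin{equation}\label{corr}
\frac2T\int_{T/2}^TJ(t\xi)\,dt\le C(WT)^{-d}\|g\|_1^2 .
\end{equation}
Rotate the coordinates so that $\xi$ is parallel to $e_1$. We call the points $4wj$ the resting
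centers, and the points $4wj+2we_2+t\xi$ the moving centers, $j\in\Zm^d$. At each time, the open
balls of radius $w$ about all the centers are disjoint.

\emph{Step 1: the flow.} Over all flows with $|u|\le CW$, the map $t\mapsto K*n(t)\in L^\infty$ has
a common modulus of continuity on $[0,T]$. Indeed, the part $\psi(x/a)K(x)$ of the kernel
contributes at most $CAa$. By \eqref{wf} and \eqref{drift}, the contribution of the remaining part
is Lipschitz in $t$, with a constant that depends only on $a,A,W,M(0),\delta,q$ and $d$.

Take a small $\kappa>0$ and a smooth partition of unity $\{\beta_l\}_{l\ge0}$ on $[0,T]$, with
$\beta_l$ supported in $[l\kappa,(l+2)\kappa]$. Define the delayed density
$\tilde n(t)=\sum_l\beta_l(t)n(l\kappa)$. We fix $\kappa$ so that
$|K*(n-\tilde n)|\le1/w$ for all the flows just mentioned.

For each center $z=z(t)$ and for $|x|<w$, let
\[
Y(x,t)=\dot z+\int K(z+x-y)\Big(1-\psi\Big(\frac{y-z}{4w}\Big)\Big)\tilde n(y,t)\,dy .
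\]
This field is smooth and divergence free in $x$, and $|Y|\le CW$ by \eqref{drift}. The
antisymmetric matrix
\[
\Omega_{ik}(x,t)=\int_0^1s^{d-2}\big(x_kY_i(sx,t)-x_iY_k(sx,t)\big)\,ds
\]
satisfies $\sum_k\partial_k\Omega_{ik}=Y_i$ and $|\Omega|\le CwW$. Let
$\alpha\in C_c^\infty(0,T)$, $0\le\alpha\le1$, be equal to $1$ outside a set of measure at most
$W^{-2}$. Put
\[
u_i(z+x,t)=\alpha(t)\sum_k\partial_k\big(\psi(x/w)\Omega_{ik}(x,t)\big),\qquad|x|<w,
\]
and $u=0$ outside the balls. On $[l\kappa,(l+1)\kappa]$ this formula involves the solution only at
the times $0,\kappa,\dots,l\kappa$. So it defines $u$ and $n$ inductively, and the result is a flow
with $|u|\le CW$.

When $\alpha=1$, in the ball $B(z,w/2)$ we have
\[
v-\dot z=K*(\tilde n-n)-K*\Big(\psi\Big(\frac{\cdot-z}{4w}\Big)\tilde n\Big),
\]
so $|v-\dot z|\le1/w+CAw\le C/w$. At the other times $|v-\dot z|\le CW$. Hence the supremum
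$\gamma(t)$ of $|v-\dot z|$ over all the balls $B(z,w/2)$ satisfies
\begin{equation}\label{gamma}
\int_0^T(w^{-1}+\gamma)^2\,dt\le C .
\end{equation}

\emph{Step 2: averages over the balls.} Let $\zeta$ be the multiple of $\psi(2x/w)$ with integral
one, and set $f_z(t)=\int f(x,t)\zeta(x-z(t))\,dx$. Then
\[
f_z'\le-\int\nabla f\cdot\big(\nabla\zeta(x-z)+(v-\dot z)\zeta(x-z)\big)\,dx
\le Cw^{-d/2}(w^{-1}+\gamma)\|\nabla f\|_{L^2(B(z,w))}.
\]
Write $I=\int_0^T\|\nabla f\|_2^2\,dt$. By \eqref{gamma} and the disjointness of the balls, there
are numbers $r_z\ge0$ such that
\[
f_z(t)\le f_z(0)+r_z\quad(0\le t\le T),\qquad\sum_zw^dr_z^2\le CI .
\]

\emph{Step 3: conclusion.} Tile $\Rm^d$ by the cubes $Q=4wj+[-2w,2w)^d$. At time $t$, each cube
contains exactly one resting center $z$ and one moving center $z'$. Apply the Poincar\'e inequality
on the doubled cube $2Q$, with each of the two averages. This gives
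\begin{align*}
\int_Qf(t)^2&\le Cw^d\min(f_z(t),f_{z'}(t))^2+Cw^2\int_{2Q}|\nabla f(t)|^2\\
&\le Cw^d\big(f_z(0)f_{z'}(0)+r_z^2+r_{z'}^2\big)+Cw^2\int_{2Q}|\nabla f(t)|^2 .
\end{align*}
For every $x\in Q$ we have $f_z(0)\le C\bar g(x)$ and $f_{z'}(0)\le C\bar g(x-t\xi)$. Summing over
the cubes, we find
\[
\|f(t)\|_2^2\le CJ(t\xi)+CI+CT\|\nabla f(t)\|_2^2 .
\]
Average this over $t\in[T/2,T]$. By \eqref{corr} and Lemma~\ref{nash},
\[
\|f(T)\|_2^2\le C(WT)^{-d}\|g\|_1^2+C\big(\|g\|_2^2-\|f(T)\|_2^2\big).
\]
The lemma follows with $\theta=1/(1+C)$.
\end{proof}

An iteration over level sets, in the manner of De Giorgi, turns this into a pointwise bound.

\begin{lemma}\label{dilute}
Suppose that $n(\cdot,0)\le A$. There is a flow with $|u|\le C_2M(0)^{1/d}A^{1-1/d}$,
$C_2=C_2(d)$, for which \eqref{decay} holds at all times.
\end{lemma}
\begin{proof}
It suffices to find such a flow on $[0,1/(4A)]$, vanishing near the endpoints, for which
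$n\le A/2$ at the final time. Indeed, we can then repeat the construction with $A_i=2^{-i}A$,
$i=1,2,\dots$, and the required speed only decreases. Stage $i$ ends before the time $1/(2A_i)$,
and during it $n\le2A_i$ by Lemma~\ref{small}a. This implies \eqref{decay}.

On $[0,1/(4A)]$ we have $n\le2A$ for every flow, so $F=e^{-2At}n$ is a subsolution. Let
$W=\Lambda M(0)^{1/d}A^{1-1/d}$ with $\Lambda\ge1$. Define $k_0=t_0=0$ and
\begin{gather*}
X_j=(1-\theta/2)^jAM(0),\qquad k_{j+1}=k_j+\frac A{16(j+1)^2},\\
t_{j+1}=t_j+\frac{C_3}W\Big(\frac{(j+1)^4X_j}{A^2}\Big)^{1/d}.
\end{gather*}
Then $k_j\le A/8$ and $t_j\le CC_3/(\Lambda A)$. Once $C_3=C_3(d)$ is fixed below, we choose
$\Lambda=\Lambda(d)$ so that $t_j\le1/(8A)$ for all $j$.

We construct the flow on the successive intervals $[t_j,t_{j+1}]$ so that
\[
\|(F(t_j)-k_j)_+\|_2^2\le X_j .
\]
This holds for $j=0$. If it holds for $j$, then $g=(F(t_j)-k_{j+1})_+$ satisfies
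$\|g\|_2^2\le X_j$ and $\|g\|_1\le16(j+1)^2X_j/A$. Lemma~\ref{step} provides a flow on
$[t_j,t_{j+1}]$ for which
\[
\|(F(t_{j+1})-k_{j+1})_+\|_2^2\le(1-\theta)X_j+CC_3^{-d}X_j\le X_{j+1},
\]
if $C_3$ is large enough.

We stop after a finite number $j$ of steps and switch the flow off. At least $1/(8A)$ units of time
remain. By Lemma~\ref{nash}, at the time $1/(4A)$ we have $F\le A/8+CA^{d/4}X_j^{1/2}$, which is at
most $A/4$ if $j$ is large. Then $n\le e^{1/2}A/4<A/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, parts a and b]
For part a, take $A=\chi\|\rho_0\|_\infty$, so that
$\delta A^{q-2}=\epsilon\|\rho_0\|_\infty^{q-2}/\chi$, and apply Lemmas~\ref{dilute}
and~\ref{small}.

For part b, take $n(x,0)=A\psi(x/R)$ with $A=c_0A_*$, where $c_0=c_0(d)\le1$ is small. Then
$M(0)=AR^d\int\psi\le R^dA_*$. One of the three terms in $A_*$ is at least $A_*/3$.
If it is $1/t$, then $t\le1/(2A)$, and we use Lemma~\ref{small}a with $u=0$.
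If it is $R^{-2}$, then $M(0)A^{d/2-1}\le Cc_0^{d/2}\le c_1$, and we use Lemma~\ref{small}b with
$u=0$. If it is $U/R$, then $C_2M(0)^{1/d}A^{1-1/d}\le Cc_0U\le U$, and we use
Lemma~\ref{dilute}. In each case \eqref{decay} holds up to time $t$. Since $\delta A^{q-2}\le1$,
Lemma~\ref{small}c gives $M(t)\ge e^{-C(q)}M(0)$.
\end{proof}

\section{Limits to enhancement: fixed initial data}

It remains to prove Theorem~\ref{sharp}c. The upper bound helps here. It shows that the dense core
reacts so quickly that it can draw in only a limited volume of the surrounding fluid.

\begin{lemma}\label{halo}
Let $d\ge3$, $u=0$ and $k\ge1$, and suppose that $\Theta(R)\le bR^{-k}$ for all $R>0$. Set
$L=\Lambda_k(b\chi)^{1/(k+d-2)}$, where $\Lambda_k$ is a sufficiently large constant depending on
$d$ and $k$. If $\rho_0\ge a>0$ on $B_L$ and $\epsilon a^{q-1}L^2\le1$, then $m_\infty\ge caL^d$.
\end{lemma}
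\begin{proof}
Let $R_*=(b\chi)^{1/(k+d-2)}$. For $t\le R_*^2$, apply Theorem~\ref{rate} with
$R=R_*(t/R_*^2)^{1/(k+d)}\ge\sqrt t$. It gives $M(t)\le CR^d/t$. Therefore
\[
\int_0^{R_*^2}M\,dt\le C(d,k)R_*^d,\qquad M(t)\le CR_*^{d-2}\quad\text{for }t\ge R_*^2 .
\]
Let $p$ solve $\partial_tp+v\cdot\nabla p=\Delta p$, with $p(\cdot,0)$ the indicator function of
$B_L$. By the maximum principle and Lemma~\ref{nash}, $p\le P(t)=\min(1,CL^dt^{-d/2})$. Since
$d\ge3$, we have $\int_0^\infty P\,dt\le CL^2$. Now $\frac d{dt}\int p=-\int np\ge-PM$, and so
\[
\int p(x,t)\,dx\ge|B_L|-C(d,k)R_*^d-CR_*^{d-2}L^2\ge\tfrac12|B_L|
\]
for all $t$, if $\Lambda_k$ is large. The function
\[
\underline\rho(x,t)=a\,p(x,t)\exp\Big(-\epsilon a^{q-1}\int_0^tP\,ds\Big)
\]
satisfies
$\partial_t\underline\rho+v\cdot\nabla\underline\rho-\Delta\underline\rho\le-\epsilon\underline\rho^q$,
because $\underline\rho^{q-1}\le a^{q-1}P$. By \eqref{neq}, $\rho$ satisfies the reverse
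inequality. By comparison, $\rho\ge\underline\rho\ge e^{-C}ap$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}, part c]
If $\rho_0\asymp(1+|x|)^{-d-k}$ with $k>1$, then $\Theta(R)\le bR^{-k}$ for some $b$. The upper
bound on $m_\infty$ follows from Theorem~\ref{rate}. The lower bound follows from Lemma~\ref{halo}
with $a\asymp L^{-d-k}$, since $\epsilon a^{q-1}L^2\to0$ as $\chi\to\infty$.

For the last claim, let
\[
\rho_0(x)=\sum_{j\ge1}2^{-j}L_j^{-d-j}\,\psi\Big(\frac x{2L_j}\Big),\qquad1\le L_1<L_2<\dots .
\]
This is a Schwartz function for any such sequence. Its $j$th moment is at most
$b_j=C(d,j)(1+\sum_{i<j}L_i^j)$, which depends only on $L_1,\dots,L_{j-1}$. Define $\chi_j$ by
$L_j=\Lambda_j(b_j\chi_j)^{1/(j+d-2)}$. If $L_j$ is large, Lemma~\ref{halo} applies with $k=j$,
$\chi=\chi_j$ and $a=2^{-j}L_j^{-d-j}$. For this coupling it gives
\[
\chi_jm_\infty\ge c\,2^{-j}\chi_jL_j^{-j}=c(d,j,b_j)\,\chi_j^{(d-2)/(j+d-2)} .
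\]
We choose the $L_j$ inductively, so large that $\chi_j\ge j$ and the right side exceeds
$j\,\omega(\chi_j)$.
\end{proof}

\section{Appendix I: Global existence}

For smooth decaying data and integer $q$, global existence is proved in \cite[Theorem 4.1]{KR1}.
We indicate the standard argument in our setting. Write \eqref{neq} as
\[
n(t)=e^{t\Delta}n(0)-\int_0^t\nabla\cdot e^{(t-s)\Delta}\big(n(u-K*n)\big)\,ds
-\delta\int_0^te^{(t-s)\Delta}|n|^{q-1}n\,ds .
\]
By \eqref{drift}, both nonlinearities are Lipschitz on bounded subsets of $L^1\cap L^\infty$, and
$\nabla e^{t\Delta}$ has norm at most $Ct^{-1/2}$ on this space. The contraction principle gives a
unique bounded solution in $C([0,T];L^1)$, with $T$ controlled by the $L^1\cap L^\infty$ norm of
the data and the bound on $u$. Since $v$ is bounded, $n$ lies in $L^2_tH^1_x$ and is H\"older
continuous for $t>0$. So is $v$, and Schauder estimates show that $n$ is a classical solution for
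$t>0$. The maximum principle gives
$0\le n\le\max(\|n(0)\|_\infty,\delta^{-1/(q-2)})$, and the mass decreases. Hence the solution is
global.

Cutoff and mollification give \eqref{wf} whenever $\varphi$, $\partial_t\varphi$, $\nabla\varphi$
and $\Delta\varphi$ are bounded. If $\varphi$ does not depend on time, the right side of \eqref{wf}
is continuous in $t$. Applying \eqref{wf} to bounded approximations of $\langle x\rangle$ shows that
a finite first moment stays finite. In that case $\varphi$ may also grow linearly.

\section{Appendix II: The integrated Weiss formula}

We prove \eqref{weiss}. The computation is the one behind the monotonicity formula of
\cite{Weiss}, with the term containing $\Delta h$ retained. Translating and subtracting a constant,
we may assume that $y=0$ and $h(0)=0$. Then $D:=D_0=x\cdot\nabla h-h$. We use only that
$h\in C^1\cap H^2_{\rm loc}$ is bounded, $\nabla h\in L^2\cap L^\infty$, and
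$\Delta h\in L^1\cap L^\infty$. Set
\[
\mathcal W(r)=r^{-d}\int_{B_r}|\nabla h|^2-r^{-d-1}\int_{\partial B_r}h^2 .
\]
For almost every $r$, with $h_r$ the radial derivative,
\[
\mathcal W'=r^{-d}\int_{\partial B_r}|\nabla h|^2-dr^{-d-1}\int_{B_r}|\nabla h|^2
+2r^{-d-2}\int_{\partial B_r}(h^2-rhh_r).
\]
Substitute the Rellich and Green identities
\begin{align*}
r\int_{\partial B_r}|\nabla h|^2&=2r\int_{\partial B_r}h_r^2+(d-2)\int_{B_r}|\nabla h|^2
-2\int_{B_r}(x\cdot\nabla h)\Delta h,\\
\int_{B_r}|\nabla h|^2&=\int_{\partial B_r}hh_r-\int_{B_r}h\Delta h .
\end{align*}
The result is
\[
\mathcal W'(r)=2r^{-d-2}\int_{\partial B_r}D^2-2r^{-d-1}\int_{B_r}D\,\Delta h .
\]
As $r\to0$ we have $\mathcal W(r)\to|\nabla h(0)|^2(|B_1|-\sigma/d)=0$. Also $\mathcal W(r)\to0$ as
$r\to\infty$. Integrate over $0<r<\infty$. Since $|D|\le2\|\nabla h\|_\infty|x|$, Fubini's theorem
applies to the last term, and we obtain
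\[
\int\frac{D^2}{|x|^{d+2}}\,dx=\frac1d\int\frac{D\,\Delta h}{|x|^d}\,dx .
\]
This is \eqref{weiss}.

\end{document}
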